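\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Su}{\mathbb S^1}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the singular Plateau problem in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A(\gamma)$ be the least area of a disk spanning a closed Lipschitz curve $\gamma$ in $\R^3$, embedded or not. We prove a combinatorial formula for $\A(\gamma)$. The complement of $k$ disjoint lines has free fundamental group, so $\gamma$ spells a word in $k$ generators. If $\gamma$ lies in the unit ball and the lines are chosen at random among those meeting the ball, then $\A(\gamma)$ is almost surely the limit of $2\pi/k$ times the least number of letters whose deletion makes this word trivial. When the Douglas--Rad\'o disk is unique, the deleted letters also give its intersection numbers with lines. Moreover, there is a single sequence of maps $\phi_k:\R^3\to\R^2$ with $\A(\phi_k\circ\gamma)\to\A(\gamma)$ for every $\gamma$. Thus the Plateau problem in space is a limit of singular planar Plateau problems.
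\end{abstract}

\maketitle

\section{Introduction}

This paper is about the value of the classical Plateau problem. Let $D\subset\R^2$ be the closed unit disk and $\Su=\partial D$. For a Lipschitz curve $\gamma:\Su\to\R^3$, which may intersect itself, set
\begin{equation}\label{eq:plateau}
\A(\gamma):=\inf\left\{A(u)\ \middle|\ u\in C^{0,1}(D;\R^3),\ u=\gamma\text{ on }\Su\right\},
\end{equation}
where
\[
A(u):=\int_D|Ju|\,dx,\qquad Ju:=\partial_1u\times\partial_2u .
\]
Existence of minimizers is well understood. It is due to Douglas \cite{Douglas} and Rad\'o \cite{Rado} for Jordan curves, and to Hass \cite{Hass} and Creutz \cite{Creutz} for singular ones, in suitable classes of maps. Lytchak and Stadler \cite{LS} showed that the infimum \eqref{eq:plateau} itself is attained.

Much less is known about how to read $\A(\gamma)$ from the curve. For planar curves the answer was given by Nie \cite{Nie} in the piecewise smooth case with finitely many regions (see also \cite{CFMMW}), and by Caroccia and Scala \cite{CS} for all Lipschitz curves. One punctures each bounded region of the complement, writes $\gamma$ as a word in the resulting free group, and deletes letters as cheaply as possible until the word is trivial. Each letter costs the area of its region. A space curve has no such regions, and, as is pointed out in \cite{CS}, its least area is known only in special cases. We show that the same rule nevertheless computes $\A(\gamma)$ for every curve in $\R^3$.

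The punctures are replaced by pairwise disjoint lines $\ell_1,\dots,\ell_k$ missing $\gamma$. With respect to a generic height function these lines form a braid. Hence their complement has free fundamental group, with one generator $\sigma_i$ for each line, and $\gamma$ defines a word $w_k$. Let $\|w\|$ denote the least number of letters whose deletion makes a word $w$ trivial. This is the \emph{cancellation norm} of \cite{BGKM,Nie}. Let $B\subset\R^3$ be the open unit ball.

\begin{theorem}\label{thm:formula}
Let $\gamma:\Su\to B$ be a Lipschitz curve, and let $\ell_1,\ell_2,\dots$ be independent lines, uniformly distributed among those meeting $B$. Then, almost surely,
\begin{equation}\label{eq:formula}
\A(\gamma)=\lim_{k\to\infty}\frac{2\pi}{k}\,\|w_k\| .
\end{equation}
Moreover, the means $\frac{2\pi}{k}\E\|w_k\|$ are nondecreasing in $k$ and converge to $\A(\gamma)$.
\end{theorem}

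For polygons any equidistributed sequence of lines will do. The complete statement, which allows weights and covers hyperbolic space, is Theorem \ref{thm:main}.

Each term of \eqref{eq:formula} is a finite computation in which no surface appears. The word comes from Wirtinger's rule. Project the lines, and a polygon close to $\gamma$, to a generic vertical plane, and label the lowest arc of $\ell_i$ by $\sigma_i$. Moving upwards along a line, conjugate the label at each undercrossing by the label of the line passing above. Then $w_k$ lists the labels of the arcs under which the polygon passes, with the usual signs. Its norm is found from the recursion
\[
\|xw\|=\min\Big\{1+\|w\|,\ \min_{w=w'x^{-1}w''}\big(\|w'\|+\|w''\|\big)\Big\},
\]
where $x$ is a letter.

For $k=1$ the norm is the absolute value of the linking number, and the first mean is the classical lower bound from Crofton's formula. That bound holds for oriented surfaces of every genus, and it can vanish when $\A(\gamma)>0$. Two lines already see more: the word $\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}$ has zero linking numbers and norm $2$. Theorem \ref{thm:formula} says that this hierarchy of non-abelian Crofton bounds converges to the exact value.

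Our second result reduces the problem in space to the planar one, for all curves at once.

\begin{theorem}\label{thm:planar}
There are locally Lipschitz maps $\phi_k:\R^3\to\R^2$ such that
\[
\A(\gamma)=\lim_{k\to\infty}\A(\phi_k\circ\gamma)
\]
for every Lipschitz curve $\gamma:\Su\to\R^3$.
\end{theorem}

The construction also gives a duality theorem for disks, Corollary \ref{cor:duality}. It is the counterpart of the duality between real currents and calibrations \cite{Fed74}, which cannot see the topology of a surface. Finally, the formula carries information on the minimal surface itself. We write $\G$ for the space of lines and $\mu$ for its invariant measure, normalized as in \eqref{eq:mu}.

\begin{theorem}\label{thm:mult}
In Theorem \ref{thm:formula}, suppose that $\gamma$ is injective and that its Douglas--Rad\'o solution $X$ is unique up to conformal reparametrization. Let $n_i^k$ be the number of letters $\sigma_i^{\pm1}$ removed in any optimal deletion from $w_k$. Then, almost surely,
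\[
\frac{2\pi}{k}\sum_{i=1}^k n_i^k\,\chi(\ell_i)\longrightarrow\int_\G\chi(\ell)\,\#X^{-1}(\ell)\,d\mu(\ell)\qquad\text{for all }\chi\in C_c(\G).
\]
\end{theorem}

The number $\|w_k\|$ is the least number of times that a spanning disk must cross the lines. The upper bound in \eqref{eq:formula} therefore follows from Crofton's formula and the law of large numbers. The difficulty is the lower bound. The disk is chosen after the lines, and it can weave between them, so a disk with few crossings may have enormous area.

We first treat triply periodic families of lines. By a theorem of Hui \cite{Hui}, their complements cover hyperbolic manifolds of finite volume. Straightening the disk in the hyperbolic metric, in the manner of Thurston \cite{Thurston}, preserves its intersection numbers and bounds its \emph{Euclidean} area in terms of them (Lemma \ref{lem:key}). Conformal parametrization and a blow-up argument then give the sharp constant. Averaging over rigid motions carries the result to arbitrary equidistributed lines.

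Fundamental groups of complements of lines were used by Cesari and Federer to compare the Lebesgue area of a given map with the areas of its projections \cite{Cesari,Eilenberg,Fed55}. Intersections with lines were used in \cite{HLT} to bound areas of embedded disks from below. We know of no earlier formula of this kind for the Plateau value of a space curve. Our proof gives no rate of convergence, and the words $w_k$ can be very long. Dimension three is used essentially, since generic planes of codimension two intersect in higher dimensions.

\smallskip
\textbf{Organization of the paper.} Section \ref{sec:prel} contains the tools and the complete statement, which is proved in Section \ref{sec:proof}. Theorems \ref{thm:planar} and \ref{thm:mult} are proved in Sections \ref{sec:planar} and \ref{sec:mult}.

\section{Preliminaries and main statement}\label{sec:prel}

A \emph{loop} is a Lipschitz map $\gamma$ defined on $\Su$. Its image is $\Gamma$, its length is $L(\gamma)$, and a \emph{filling} of $\gamma$ is a Lipschitz extension to $D$. We use the usual operations on fillings, as in \cite[Section 2.1]{CS}. One can attach a Lipschitz homotopy, join fillings of two concatenated loops, reparametrize the boundary, conjugate it by a Lipschitz path, and cancel a path against its inverse. Except for the first, these operations only add pieces whose images lie in the curves involved, and which therefore have no area.

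\subsection{Area and lines}
Let $dv$ be the uniform probability measure on $\mathbb S^2$, and define $\mu$ by
\begin{equation}\label{eq:mu}
\int_\G f\,d\mu=2\int_{\mathbb S^2}\int_{v^\perp}f(y+\R v)\,dy\,dv .
\end{equation}
The set $\G_B$ of lines meeting $B$ has measure $2\pi$. For a bounded continuous function $h$ on $\G$ put
\[
\Phi_h(x,\xi):=2\int_{\mathbb S^2}h(x+\R v)\,|v\cdot\xi|\,dv,\qquad A_h(u):=\int\Phi_h(u,Ju)\,dx .
\]
Then $\Phi_1(x,\xi)=|\xi|$ and $A_1=A$, and $A_h$ is continuous under strong convergence in $H^1$.

A Lipschitz map $u$ of a disk or an annulus is \emph{transverse} to $\ell$ if $u^{-1}(\ell)$ consists of finitely many interior points, at each of which the projection of $u$ along $\ell$ has local degree $\pm1$. Apply the area formula to the projections of $u$. It shows that $u$ is transverse to $\mu$-almost every line, and it gives Crofton's formula
\begin{equation}\label{eq:crofton}
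A_h(u)=\int_\G h(\ell)\,\#u^{-1}(\ell)\,d\mu(\ell).
\end{equation}

A \emph{weight} is a positive continuous function $h$ on $\G$ that is constant outside a compact set. Let $\A_h(\gamma)$ be the infimum of $A_h$ over the fillings of $\gamma$. The affine homotopy between two loops has area at most $\|\gamma-\gamma'\|_\infty(L(\gamma)+L(\gamma'))$, so
\begin{equation}\label{eq:cont}
|\A_h(\gamma)-\A_h(\gamma')|\le\|h\|_\infty\,\|\gamma-\gamma'\|_\infty\,\big(L(\gamma)+L(\gamma')\big).
\end{equation}

\subsection{Words and fillings}\label{ss:words}
A \emph{family} is a set $\LL$ of pairwise disjoint lines, only finitely many of which meet any bounded set. We write $\LL^K$ for the lines of $\LL$ that meet $K$. A \emph{meridian} of $\ell$ is a small circle around $\ell$, with either orientation.

Suppose that $\LL$ is finite. Choose a linear coordinate $z$ that is constant on none of the lines, and disjoint closed round tubes $T_\ell$ around them. There is a bounded smooth vector field $V$ with $Vz=1$ which is parallel to $\ell$ on $T_\ell$. Following $V$ to the plane $\{z=0\}$ defines a smooth map
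\begin{equation}\label{eq:Pi}
\Pi:\R^3\to\R^2 .
\end{equation}
On $T_\ell$ it is the affine projection along $\ell$ onto an ellipse $E_\ell$. The pair $(\Pi,z)$ is a diffeomorphism that takes the lines to vertical lines and $T_\ell$ to $E_\ell\times\R$. Hence $\pi_1(\R^3\setminus\bigcup\LL)$ is free, with a basis $(\sigma_\ell)$ consisting of one conjugate of a meridian for each line.

A loop $\gamma$ missing the lines thus gives a word $w(\gamma;\LL)$, up to conjugacy. Given costs $c(\ell)>0$, let $\|w\|_c$ be the least total cost of letters whose deletion makes $w$ trivial. By \cite[Section 2]{Nie}, this is also the least total cost of writing $w$ as a product of conjugates of the $\sigma_\ell^{\pm1}$.

\begin{definition}
Let $\gamma$ miss the lines of a family $\LL$. A filling $u$ of $\gamma$ has \emph{type} $n=(n_\ell)_{\ell\in\LL}$ if it is transverse to each $\ell\in\LL$ and $\#u^{-1}(\ell)=n_\ell$. We set
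\[
N_c(\gamma;\LL):=\inf\Big\{\sum_{\ell\in\LL}c(\ell)\,n_\ell\ \Big|\ \gamma\text{ has a filling of type }n\Big\}.
\]
\end{definition}

\begin{lemma}\label{lem:words}
Let $\gamma$ miss the lines of a family $\LL$.
\begin{itemize}
\item[(i)] $\gamma$ has a filling of type $n$ if and only if its class in $\pi_1(\R^3\setminus\bigcup\LL)$ is a product of conjugates of meridians, exactly $n_\ell$ of which are meridians of $\ell$.
\item[(ii)] If $\LL$ is finite, then $N_c(\gamma;\LL)=\|w(\gamma;\LL)\|_c$.
\item[(iii)] Let $K\supset\Gamma$ be an open ball. Every type that occurs for $\LL^K$ occurs for a filling with values in $K$. In particular $N_c(\gamma;\LL)=N_c(\gamma;\LL^K)$, and the infimum is attained.
\end{itemize}
\end{lemma}

\begin{proof}
Given a filling of type $n$, remove small disks around the preimages of the lines. Their boundaries are mapped to loops homotopic to meridians, and this gives the factorization in (i). Conversely, take a Lipschitz homotopy in the complement from $\gamma$ to such a product, and fill each meridian by a flat disk. This proves (i), and (ii) follows.

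For (iii), choose a smaller concentric open ball $K'\supset\Gamma$ that still meets all lines of $\LL^K$. Outside $K'$ these lines are transverse to the concentric spheres. So there is a smooth vector field on $\R^3\setminus K'$, tangent to these lines, along which the distance from the center decreases at unit speed. Its flow is a deformation retraction of $\R^3\setminus\bigcup\LL^K$ onto $\overline{K'}\setminus\bigcup\LL^K$. Thus the factorization in (i) holds in $\pi_1(K\setminus\bigcup\LL^K)$, with meridians inside $K'$, and the filling can be built in $K$. Such a filling misses the remaining lines of $\LL$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\Gamma\subset B$, and let $\ell_1,\dots,\ell_p\in\G_B$ be pairwise disjoint and miss $\Gamma$. If the lines $\ell_i'$ are pairwise disjoint and close enough to the $\ell_i$, then every type that occurs for $(\ell_i')$ occurs for $(\ell_i)$.
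\end{lemma}

\begin{proof}
Take smooth cutoff functions $\chi_i$, equal to $1$ near $\ell_i\cap 2\overline B$, with disjoint compact supports that miss $\Gamma$. Let $g_i$ be a rigid motion close to the identity with $g_i\ell_i'=\ell_i$, and put
\[
\Psi(x):=x+\sum_i\chi_i(x)(g_ix-x).
\]
If the lines are close enough, then $\Psi$ is a diffeomorphism fixing $\Gamma$, and $B\cap\Psi^{-1}(\ell_i)=B\cap\ell_i'$. By Lemma \ref{lem:words}(iii), a type for $(\ell_i')$ is realized by a filling $u$ with values in $B$. Then $\Psi\circ u$ has the same type for $(\ell_i)$.
\end{proof}

In particular $N_c$ is lower semicontinuous in the lines, so the expectations below are defined.

\subsection{Compactness}
Let $\mathcal E(X):=\frac12\int_D|\nabla X|^2$, so that $\mathcal E\ge A$. Let $\mathcal C(\gamma)$ be the set of $X\in H^1(D;\R^3)$ with trace $\gamma\circ\tau$, where $\tau$ is a uniform limit of orientation-preserving homeomorphisms of $\Su$. For injective $\gamma$, the Douglas--Rad\'o solutions are the minimizers of $\mathcal E$ in $\mathcal C(\gamma)$. We use two classical facts, valid in any target dimension \cite[Chapter 4]{DHS}.
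\begin{itemize}
\item[(M)] (Morrey) For a Lipschitz map $U$ on $D$ and $\eta>0$, there is a quasiconformal homeomorphism $\tau$ of $D$, fixing three given boundary points, with $\mathcal E(U\circ\tau)\le A(U)+\eta$. It is obtained by uniformizing the metric $\nabla U^T\nabla U+\eta'I$ for small $\eta'>0$.
\item[(CL)] (Courant--Lebesgue) Let $\gamma$ be injective, and let $\tau_j$ be orientation-preserving homeomorphisms of $\Su$ fixing three given points. If the maps $\gamma\circ\tau_j$ have extensions with bounded energy, then the $\tau_j$ are equicontinuous.
\end{itemize}

\begin{lemma}\label{lem:compact}
Let $\gamma$ be a loop.
\begin{itemize}
\item[(i)] $A_h(X)\ge\A_h(\gamma)$ for every $X\in\mathcal C(\gamma)$ and every weight $h$.
\item[(ii)] Let $\beta_j\to\gamma$ uniformly, with bounded Lipschitz constants, and let $u_j$ be fillings of $\beta_j$ with bounded areas. Then there are continuous maps $X_j\in H^1(D;\R^3)$, with $\#X_j^{-1}(\ell)=\#u_j^{-1}(\ell)$ for every line $\ell$ missing $\beta_j$, a subsequence of which converges weakly in $H^1$ to some $X\in\mathcal C(\gamma)$.
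\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $H$ be the harmonic extension of the trace $\gamma\circ\tau$. The loops $H_r:=H(r\,\cdot)|_{\Su}$ have length at most $L(\gamma)$, and converge uniformly to $\gamma\circ\tau$ as $r\uparrow1$. Since $\tau$ is a uniform limit of diffeomorphisms, \eqref{eq:cont} gives $\A_h(H_r)\to\A_h(\gamma)$. If $\varphi$ is smooth with compact support in the open disk, then $A_h(H+\varphi)\ge\A_h(H_r)$ for $r$ near $1$. Hence $A_h(H+\varphi)\ge\A_h(\gamma)$. Now let $\varphi\to X-H$ in $H^1$.

(ii) We add a collar in auxiliary directions, an idea taken from \cite{Creutz}. Define $U_j:D\to\R^3\times\R^2$ by
\[
U_j(x):=\begin{cases}(u_j(2x),0)&\text{if }|x|\le\frac12,\\[2pt] \big(\beta_j(x/|x|),\,(2|x|-1)\,x/|x|\big)&\text{if }|x|\ge\frac12.\end{cases}
\]
The areas of the $U_j$ are bounded. By (M), the maps $U_j\circ\tau_j$ have bounded energy for suitable $\tau_j$. Their last two components have boundary values $\tau_j|_{\Su}$, so by (CL) a subsequence of these converges uniformly to some $\tau$. Let $X_j$ consist of the first three components of $U_j\circ\tau_j$. The $X_j$ are bounded in $H^1$, and their traces $\beta_j\circ\tau_j$ converge uniformly to $\gamma\circ\tau$. The collar is mapped into the image of $\beta_j$, so it adds no intersections with lines missing $\beta_j$.
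\end{proof}

\subsection{Main result}
A sequence of pairwise disjoint lines $\ell_i\in\G_B$ is \emph{equidistributed} if $\frac{2\pi}{k}\sum_{i\le k}f(\ell_i)\to\int_{\G_B}f\,d\mu$ for every continuous $f$ on $\G$. We put $\LL_k:=\{\ell_1,\dots,\ell_k\}$ and $w_k:=w(\gamma;\LL_k)$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a loop in $B$ and let $h$ be a weight.
\begin{itemize}
\item[(a)] For every equidistributed sequence of lines missing $\Gamma$,
\begin{equation}\label{eq:main}
\liminf_{k\to\infty}\frac{2\pi}{k}\|w_k\|_h\ge\A_h(\gamma).
\end{equation}
\item[(b)] If in addition $\gamma$ is a polygon, then $\frac{2\pi}{k}\|w_k\|_h\to\A_h(\gamma)$.
\item[(c)] If the lines are independent with law $\frac1{2\pi}\mu|_{\G_B}$, then $\frac{2\pi}{k}\|w_k\|_h\to\A_h(\gamma)$ almost surely. The means $\frac{2\pi}{k}\E\|w_k\|_h$ are nondecreasing and have the same limit.
\end{itemize}
\end{theorem}

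Theorem \ref{thm:formula} is part (c) with $h=1$.

\begin{remark}
Regard $2B$ as the Klein model of hyperbolic space. Hyperbolic area satisfies \eqref{eq:crofton} with a positive continuous density $h_0$ on the lines meeting $2B$ \cite{Santalo}. Choose a weight $h$ that equals $h_0$ on $\G_B$, is at least $h_0$ on the lines meeting $\frac32B$, and is a large constant on the lines missing $\frac54B$. Then $A_h(u)$ is at least the hyperbolic area of the radial retraction of $u$ onto $\overline B$, with equality if $u$ has values in $\overline B$. So $\A_h(\gamma)$ is the least hyperbolic area, and the same words compute it.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Lower bound}\label{ss:lower}
Fix a weight $h$ and $\eps\in(0,1)$. Choose pairwise non-parallel primitive vectors $v_1,\dots,v_d\in\Z^3$ spanning $\R^3$, and numbers $b_i>0$ with sum $1$, such that the directions $e_i:=v_i/|v_i|$ satisfy
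\begin{equation}\label{eq:quadrature}
\Big|2\sum_{i=1}^d b_i\,h(x+\R Oe_i)\,|Oe_i\cdot\xi|-\Phi_h(x,\xi)\Big|\le\eps\,\Phi_h(x,\xi)
\end{equation}
for all $x,\xi\in\R^3$ and $O\in SO(3)$.

To see that this is possible, let $\sum_ib_i\delta_{\R e_i}$ tend weakly to the uniform measure on unoriented directions. For $|x|\le T$ and $|\xi|=1$, the functions $v\mapsto h(x+\R Ov)|Ov\cdot\xi|$ are equicontinuous, so their integrals converge uniformly. For $|x|>T$, the function $v\mapsto h(x+\R v)$ has a fixed constant value outside a cap of directions of radius $O(1/T)$. These caps eventually have uniformly small mass if $T$ is large. Finally $\Phi_h(x,\xi)\ge(\min h)|\xi|$.

Let $\PP^i$ be the set of lines $p_i+y+\R v_i$ with $y\in\Z^3$, and let $\PP:=\bigcup_i\PP^i$. For almost every choice of the points $p_i$, these lines are pairwise disjoint and miss every segment of length at most $3$ with ends in $\Z^3$. We fix such a choice. A \emph{lattice polygon} is a loop made of such segments, constant ones included. By periodicity there is $\rho>0$ such that the closed tubes of radius $\rho$ around the lines of $\PP$ are disjoint and miss all lattice polygons.

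The lower bound rests on the following estimate.

\begin{lemma}\label{lem:key}
There is $C=C(\PP)$ with the following property. If a lattice polygon with $s$ sides has a filling of type $n$ for $\PP$, then it has a filling $u$ of the same type with
\[
A(u)\le C\Big(s+\sum_{\ell\in\PP}n_\ell\Big).
\]
\end{lemma}

We first deduce \eqref{eq:main} from the lemma, in three stages, and prove the lemma afterwards.

For $j\in\mathbb N$ put $\PP_j:=\frac1j\PP$ and $\PP_j^i:=\frac1j\PP^i$, and give each $\ell\in\PP^i_j$ the cost
\[
a(\ell):=\frac{2b_i}{|v_i|\,j^2}.
\]
The lines of $\PP_j^i$ meet $e_i^\perp$ in a translate of a lattice with $|v_i|j^2$ points per unit area. Let $g(x)=O(x+t)$ be a random rigid motion, with $O\in SO(3)$ and $t\in[0,1]^3$ independent and uniform, and let the lines keep their costs when moved. Then
\begin{equation}\label{eq:mean}
\E\sum_{\ell\in g\PP_j}a(\ell)f(\ell)=\int_\G f\,d\mu\qquad\text{for every measurable }f\ge0 .
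\end{equation}

Let $\gamma$ be $\Lambda$-Lipschitz. For large $j$, divide $\Su$ into arcs of length between $1/(2\Lambda j)$ and $1/(\Lambda j)$. If $\gamma$ is a polygon, include its vertices among the division points. Move the image of each division point to a nearest point of $\frac1j\Z^3$ and interpolate linearly. The resulting loop $\gamma^{(j)}$ is $\frac1j$ times a lattice polygon with $O(j)$ sides. It is $6\Lambda$-Lipschitz, and $\|\gamma^{(j)}-\gamma\|_\infty\le2/j$.

\begin{prop}\label{prop:periodic}
For every loop $\gamma$,
\[
\liminf_{j\to\infty}N_{ah}(\gamma^{(j)};\PP_j)\ge(1-\eps)\A_h(\gamma).
\]
\end{prop}

\begin{proof}
Pass to a subsequence along which the left-hand side is a limit, which we may assume finite. An optimal type then has $\sum_\ell n_\ell=O(j^2)$. By Lemma \ref{lem:key}, rescaled, it is realized by a filling of area at most $Cj^{-2}(j+j^2)$. These areas are bounded, so Lemma \ref{lem:compact}(ii) gives maps $X_j\rightharpoonup X\in\mathcal C(\gamma)$. The measures
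\[
\nu_j^i:=\sum_{\ell\in\PP_j^i}a(\ell)h(\ell)\sum_{x\in X_j^{-1}(\ell)}\delta_x
\]
satisfy $\sum_i\nu_j^i(D)=N_{ah}(\gamma^{(j)};\PP_j)$. We may assume that $\nu_j^i$ converges weakly to a measure $\nu^i$ on $D$. We claim that
\begin{equation}\label{eq:density}
\frac{d\nu^i}{dx}(x)\ge2b_i\,h(X(x)+\R e_i)\,|e_i\cdot JX(x)|\qquad\text{for almost every }x .
\end{equation}
By \eqref{eq:quadrature} and Lemma \ref{lem:compact}(i), the claim gives $\sum_i\nu^i(D)\ge(1-\eps)A_h(X)\ge(1-\eps)\A_h(\gamma)$, as required.

We prove \eqref{eq:density} by the blow-up method of \cite{FM}. Let $f_j$ and $f$ be the orthogonal projections of $X_j$ and $X$ to $e_i^\perp$. For an interior point $x$, small $r>0$ and $y\in D$, set
\[
f^r(y):=\frac{f(x+ry)-f(x)}r,\qquad f_j^r(y):=\frac{f_j(x+ry)-f(x)}r .
\]
For almost every $x$, as $r\to0$, the maps $f^r$ converge in $H^1(D)$ to the linear map $F:=\nabla f(x)$. Fix such an $x$. Since $|\det F|=|e_i\cdot JX(x)|$, we may assume that $F$ is invertible.

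The interpolation inequality on circles, integrated in the radius, gives
\[
\int_{1/2}^1\|G\|^2_{L^\infty(s\Su)}\,ds\le C\|G\|_{L^2(D)}\|G\|_{H^1(D)} .
\]
Apply it to $f^r-F$, and to $f_j^r-f^r$, which for fixed $r$ is bounded in $H^1$ and tends to $0$ in $L^2$. We obtain
\[
\lim_{r\to0}\ \limsup_{j\to\infty}\int_{1/2}^1\|f_j^r-F\|^2_{L^\infty(s\Su)}\,ds=0 .
\]
Fix $\theta\in(0,1)$. For small $r$ and then large $j$, there is therefore $s\in(\frac{1+\theta}2,1)$ with
\[
\|f_j^r-F\|_{L^\infty(s\Su)}<\operatorname{dist}\big(F(\theta D),F(s\Su)\big).
\]
The map $f_j^r$ is continuous, so degree theory gives $F(\theta D)\subset f_j^r(sD)$. Thus every line of $\PP_j^i$ through the ellipse $f(x)+rF(\theta D)$ has a preimage under $X_j$ in $x+rD$. As $j\to\infty$, the number of these lines is $(1+o(1))\,|v_i|j^2\,\pi r^2\theta^2|\det F|$. Since $x+rD$ is closed and $h$ is continuous,
\[
\liminf_{r\to0}\frac{\nu^i(x+rD)}{\pi r^2}\ge2b_i\,h(X(x)+\R e_i)\,\theta^2|\det F| .
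\]
Letting $\theta\uparrow1$ proves \eqref{eq:density}.
\end{proof}

\begin{cor}\label{cor:mean}
For every loop $\gamma$,
\[
\liminf_{j\to\infty}\E\,N_{ah}(\gamma;g\PP_j)\ge(1-\eps)\A_h(\gamma).
\]
\end{cor}

\begin{proof}
By \eqref{eq:mean}, almost surely $\Gamma$ misses the lines of all the families $g\PP_j$.

Suppose first that $\gamma$ is a polygon, and put $\tilde\gamma:=g^{-1}\gamma=O^{-1}\gamma-t$. Let $y\in\frac1j\Z^3$ and $\ell\in\PP_j$. A segment $[x,y]$ can meet $\ell$ only if $x$ lies in the plane through $y$ and $\ell$. Hence, almost surely and for all $j$, every segment from a division point of $\tilde\gamma$ to a point of $\frac1j\Z^3$ misses the lines of $\PP_j$.

So $\tilde\gamma$ and $\tilde\gamma^{(j)}$ are joined by an annulus made of $O(j)$ affine triangles of diameter $O(1/j)$, whose sides miss the lines. Each triangle meets $O(1)$ lines, each of them once and transversally. The costs are $O(j^{-2})$, so with $\tilde h(\ell):=h(g\ell)$ we get
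\[
N_{a\tilde h}(\tilde\gamma^{(j)};\PP_j)\le N_{a\tilde h}(\tilde\gamma;\PP_j)+O(1/j)=N_{ah}(\gamma;g\PP_j)+O(1/j).
\]
The weight $\tilde h$ also satisfies \eqref{eq:quadrature}, and $\A_{\tilde h}(\tilde\gamma)=\A_h(\gamma)$. Proposition \ref{prop:periodic} and Fatou's lemma prove the assertion for polygons.

For a general loop, let $\gamma'$ be an inscribed polygon and let $H$ be the affine homotopy between $\gamma$ and $\gamma'$. By \eqref{eq:mean} and \eqref{eq:crofton}, $H$ is almost surely transverse to the lines of $g\PP_j$, and
\[
\E\,N_{ah}(\gamma';g\PP_j)\le\E\,N_{ah}(\gamma;g\PP_j)+A_h(H).
\]
As the mesh of $\gamma'$ tends to $0$, we have $A_h(H)\to0$ and $\A_h(\gamma')\to\A_h(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By equidistribution and a diagonal argument, there are finite collections $\mathcal Q_k$ of disjoint nonempty open subsets of $\G_B$ with the following properties. Each $\mathcal Q_k$ covers $\G_B$ up to a null set, the diameters of its members tend to $0$, and
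\[
\mu(Q)\le(1+o(1))\,\frac{2\pi}k\,\#(Q\cap\LL_k)\qquad\text{uniformly for }Q\in\mathcal Q_k .
\]
Let $n$ be an optimal type for $\LL_k$, so that $\sum_{\ell\in\LL_k}h(\ell)n_\ell=\|w_k\|_h$. In each $Q\in\mathcal Q_k$ choose a line of $\LL_k$ that minimizes $h(\ell)n_\ell$. For any line $\ell\in Q$, denote this chosen line by $\ell'$. Fix $j$ and set
\[
S_k:=\sum_{\ell\in(g\PP_j)^B}a(\ell)\,h(\ell')\,n_{\ell'} .
\]
By \eqref{eq:mean},
\begin{equation}\label{eq:Sk}
\E S_k=\sum_{Q\in\mathcal Q_k}\mu(Q)\min_{\ell\in Q\cap\LL_k}h(\ell)n_\ell\le(1+o(1))\frac{2\pi}k\|w_k\|_h .
\end{equation}

For almost every $g$, the finite family $(g\PP_j)^B$ misses $\Gamma$, and $\ell'\to\ell$ as $k\to\infty$ for each of its lines. For large $k$ the lines $\ell'$ are distinct members of $\LL_k$, and $\gamma$ has a filling of type $(n_{\ell'})$ for them. By Lemma \ref{lem:stable} this type also occurs for $(g\PP_j)^B$. Since $h(\ell')/h(\ell)\to1$, Lemma \ref{lem:words}(iii) gives
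\[
\liminf_{k\to\infty}S_k\ge N_{ah}\big(\gamma;(g\PP_j)^B\big)=N_{ah}(\gamma;g\PP_j).
\]
By \eqref{eq:Sk} and Fatou's lemma, $\liminf_k\frac{2\pi}k\|w_k\|_h\ge\E\,N_{ah}(\gamma;g\PP_j)$ for every $j$. We conclude by Corollary \ref{cor:mean}, since $\eps$ is arbitrary.
\end{proof}

It remains to prove Lemma \ref{lem:key}. We use the following special case of Hui's classification of rod complements, which rests on Thurston's hyperbolization theorem.

\begin{theorem}[{\cite[Theorem 3.1]{Hui}}]\label{thm:hui}
Let $c_1,\dots,c_d$ be disjoint, pairwise non-parallel closed geodesics of $\R^3/\Z^3$, three of which have linearly independent directions. Then their complement carries a complete hyperbolic metric.
\end{theorem}

The complement is the interior of a compact manifold bounded by at least three tori. So the metric has finite volume, and each end is a cusp $\mathbb T\times[0,\infty)$ with metric $e^{-2t}|dy|^2+dt^2$, where $\mathbb T$ is a flat torus \cite{Thurston}.

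\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\widehat M:=\R^3\setminus\bigcup\PP$ and $M:=\widehat M/\Z^3$. Both carry the flat metric and, by Theorem \ref{thm:hui}, a hyperbolic one.

\textit{Step 1: comparison of the two areas.} We construct a smooth map $\psi:M\to M$ such that the flat area of $\psi\circ u$ is at most $C$ times the hyperbolic area of $u$, for every Lipschitz surface $u$ in $M$.

Shrink the cusps so that each lies in the punctured tube of radius $\rho$ around its geodesic $c_i$. This punctured tube has coordinates $r\in(0,\rho)$ and $(\vartheta,z)\in\R/2\pi\Z\times\R/|v_i|\Z$, and flat metric $dr^2+r^2d\vartheta^2+dz^2$. Every map between tori is homotopic to a linear one. So the inclusion of the cusp in the punctured tube is homotopic to a map
\begin{equation}\label{eq:cusp}
(y,t)\longmapsto\big(r,(\vartheta,z)\big)=\big(\tfrac\rho2e^{-2t},\,\omega(y)\big)
\end{equation}
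with $\omega$ linear. Let $\psi$ be the identity outside the cusps and equal to \eqref{eq:cusp} for $t\ge1$, and let it follow the homotopy for $0\le t\le1$. Since the cusps are products, $\psi$ is homotopic to the identity relative to their complement.

For $t\ge1$, consider the hyperbolic orthonormal frame $\partial_t$, $e^t\partial_{y_1}$, $e^t\partial_{y_2}$. The image of the first vector has flat length $2r$. The images of the other two have length at most $Ce^t$, and span a parallelogram of area at most $Cre^{2t}$. As $r=\frac\rho2e^{-2t}$, the norm of $\Lambda^2d\psi$ is bounded there. On the rest of $M$ it is bounded by compactness.

Lifting the homotopy gives a map $\widehat\psi:\widehat M\to\widehat M$ with the same area bound. It commutes with integer translations and is homotopic to the identity relative to $\Z^3$.

\textit{Step 2: straightening.} For a path $\alpha$ in $\widehat M$ with ends in $\Z^3$, let $\alpha^*$ be the image under $\widehat\psi$ of the hyperbolic geodesic homotopic to $\alpha$ with fixed ends. Then $\alpha^*$ is homotopic to $\alpha$ with fixed ends. The operation commutes with reversal and with integer translations.

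Suppose that a loop $\alpha_1\cdots\alpha_p$ made of such paths is contractible in $\widehat M$. The corresponding geodesics lift to a closed polygon in $\mathbb H^3$. Coning from a vertex fills it with at most $p$ geodesic triangles, each of area at most $\pi$. Project them to $\widehat M$ and apply $\widehat\psi$. We conclude that
\begin{equation}\label{eq:polygon}
\alpha_1^*\cdots\alpha_p^*\ \text{ has a filling in }\widehat M\text{ of flat area at most }Cp,
\end{equation}
however long the paths are.

\textit{Step 3: the filling.} For each $\ell\in\PP$ fix a loop $\zeta_\ell$, based at a point of $\Z^3$, which runs to a meridian of $\ell$, around it, and back along the same path. We choose these loops among the integer translates of $d$ fixed ones. Each $\zeta_\ell$ has a filling of area at most $C$ that crosses $\ell$ once, transversally, and meets no other line.

Up to translation there are finitely many loops $\zeta_\ell$ and finitely many sides of lattice polygons. So each of them is joined to its straightening by a Lipschitz homotopy in $\widehat M$, with fixed ends and area at most $C$.

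Let $\beta$ be a lattice polygon with $s$ sides that has a filling of type $n$, and put $m:=\sum_\ell n_\ell$. Base $\beta$ at a vertex. By Lemma \ref{lem:words}(i), it is homotopic in $\widehat M$ to $\prod_{q=1}^m\eta_q\zeta_q\eta_q^{-1}$. Here the $\eta_q$ are paths with ends in $\Z^3$, and exactly $n_\ell$ of the loops $\zeta_q$ equal $\zeta_\ell^{\pm1}$. The loop
\[
\lambda:=\prod_{q=1}^m\eta_q^*\,\zeta_q\,(\eta_q^*)^{-1}
\]
has a filling of type $n$ and area at most $Cm$, since conjugation adds no area.

The loop $\beta\lambda^{-1}$ is contractible in $\widehat M$. Straightening the sides of $\beta$ and the loops $\zeta_q$ in it costs area at most $C(s+m)$. After that, \eqref{eq:polygon} applies with $p=s+3m$. Thus $\beta\lambda^{-1}$ has a filling of area at most $C(s+m)$ that misses all the lines. Joining it to the filling of $\lambda$, and cancelling $\lambda^{-1}\lambda$, gives the required filling of $\beta$.
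\end{proof}

\subsection{Upper bound}
If a filling $u$ is transverse to all the lines $\ell_i$, then Lemma \ref{lem:words}(ii) gives
\begin{equation}\label{eq:upper}
\frac{2\pi}k\|w_k\|_h\le\frac{2\pi}k\sum_{i=1}^kh(\ell_i)\,\#u^{-1}(\ell_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Identify $D$ with a convex polygon on whose sides $\gamma$ is affine. Piecewise affine fillings are dense among all fillings in the $H^1$ norm, so we can choose one, $u$, with $A_h(u)$ arbitrarily close to $\A_h(\gamma)$. After subdivision, every interior edge has an interior end. A small generic perturbation of the images of the interior vertices then makes all edges miss all the lines $\ell_i$.

Now $u$ is transverse to each $\ell_i$, and $\#u^{-1}(\ell_i)$ is the number of triangles whose images meet $\ell_i$. As a function of the line, this number of triangles is bounded and continuous $\mu$-almost everywhere. By equidistribution and \eqref{eq:crofton}, the right-hand side of \eqref{eq:upper} has a limit, which is at most $A_h(u)$. Together with (a), this proves (b).
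\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Almost surely the lines are pairwise disjoint, miss $\Gamma$ and are equidistributed, so (a) applies. For a fixed filling $u$, inequality \eqref{eq:upper} holds almost surely. Its right-hand side is an average of independent, identically distributed variables with mean at most $A_h(u)$. The law of large numbers, applied along a minimizing sequence of fillings, gives the almost sure limit. We also get $\frac{2\pi}k\E\|w_k\|_h\le\A_h(\gamma)$, so the means converge to $\A_h(\gamma)$ by Fatou's lemma.

Finally, let $n$ be an optimal type for $\LL_{k+1}$. The same filling shows that
\[
N_h(\gamma;\LL_{k+1}\setminus\{\ell_i\})\le\|w_{k+1}\|_h-h(\ell_i)n_{\ell_i}.
\]
Summing over $i$ and taking expectations gives $(k+1)\E\|w_k\|_h\le k\,\E\|w_{k+1}\|_h$.
\end{proof}

\section{Reduction to the planar problem}\label{sec:planar}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
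Fix $\eps\in(0,1)$ and $\Lambda\ge1$, and use the notation of Subsection \ref{ss:lower} with $h=1$. Let $\mathcal K$ be the set of $\Lambda$-Lipschitz loops with $|\gamma|\le\Lambda$. It is compact in the uniform norm.

\textit{Step 1: the maps.} Let $\LL$ consist of the lines of $\PP_j$ that meet $(\Lambda+3)B$. Let $\Pi$ be the map \eqref{eq:Pi} for the tubes of radius $\rho/j$ around these lines. Choose distinct numbers $x_\ell\in3\Z$, and a diffeomorphism $\Theta$ of the plane that maps each ellipse $E_\ell$ affinely onto the unit disk centered at $(x_\ell,0)$. We use the same linear part for parallel lines.

Let $f(x):=\sum_\ell(\frac12-|x-x_\ell|)_+$. The set $\{|y|<f(x)\}$ is a union of open squares $S_\ell$ of area $\frac12$, one in each of these disks. Define
\[
\kappa(x,y):=\big(x,\ c(x)\max\{-f(x),\min\{y,f(x)\}\}\big),
\]
where $c(x)=2a(\ell)$ for $|x-x_\ell|\le\frac12$ and $c(x)=0$ elsewhere. The map $\kappa$ is Lipschitz, and sends $S_\ell$ affinely onto an open rhombus $R_\ell$ of area $a(\ell)$. It sends the rest of the plane onto the graph $Y$ formed by the boundaries of the rhombi and the part of the horizontal axis outside them. Up to vertical scaling, this last map is a deformation retraction. Put
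\[
\phi^j:=\kappa\circ\Theta\circ\Pi .
\]

The set $T'_\ell:=(\Theta\circ\Pi)^{-1}(S_\ell)$ is a prism parallel to $\ell$, whose orthogonal cross-section has area $\rho^2/(2j^2)$. On $T_\ell'$ the map $\phi^j$ is affine and constant in the direction $e_\ell$ of $\ell$. Outside the prisms it takes values in the null set $Y$. So every Lipschitz surface $u$ satisfies, almost everywhere,
\begin{equation}\label{eq:jac}
|\det\nabla(\phi^j\circ u)|=\sum_{\ell\in\LL}\mathbf 1_{T'_\ell}(u)\,\frac{2j^2a(\ell)}{\rho^2}\,|e_\ell\cdot Ju|\le C|Ju|,
\end{equation}
with $C$ independent of $j$. Applied to affine homotopies, this gives
\begin{equation}\label{eq:equi}
|\A(\phi^j\circ\gamma)-\A(\phi^j\circ\gamma')|\le C\|\gamma-\gamma'\|_\infty\big(L(\gamma)+L(\gamma')\big).
\end{equation}

\textit{Step 2: lower bound.} Let $\gamma\in\mathcal K$. The loop $\gamma^{(j)}$ misses the tubes, so $\phi^j\circ\gamma^{(j)}$ lies in $Y$. Let $U$ be a planar filling of it. As in \cite{Nie,CS}, choose in each $R_\ell$ a point $P_\ell$ with the least number $n_\ell$ of preimages, among the points that have finitely many preimages, all of local degree $\pm1$. Almost every point is of this kind, so $A(U)\ge\sum_\ell a(\ell)n_\ell$ by the area formula.

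In $\pi_1(\R^2\setminus\{P_\ell\})$, the class of $\phi^j\circ\gamma^{(j)}$ is a product of conjugates of small circles, $n_\ell$ of them around $P_\ell$. The map $\phi^j$ is a homotopy equivalence from the complement of the tubes to $\R^2\setminus\{P_\ell\}$, under which these circles correspond to meridians. By Lemma \ref{lem:words}(i), $\gamma^{(j)}$ has a filling of type $n$ for $\LL$. With Lemma \ref{lem:words}(iii) we obtain
\[
\A(\phi^j\circ\gamma^{(j)})\ge N_a(\gamma^{(j)};\LL)=N_a(\gamma^{(j)};\PP_j).
\]
Proposition \ref{prop:periodic} and \eqref{eq:equi} now give $\liminf_j\A(\phi^j\circ\gamma)\ge(1-\eps)\A(\gamma)$.

\textit{Step 3: upper bound.} Let $t$ be uniform in $[0,1/j]^3$. For each $x\in\R^3$, the point $x+t$ lies in a prism of direction $e_i$ with probability at most $|v_i|\rho^2/2$. By \eqref{eq:jac} and \eqref{eq:quadrature}, every Lipschitz disk $u$ satisfies
\begin{equation}\label{eq:avg}
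\E\,A\big(\phi^j\circ(u+t)\big)\le\int_D2\sum_ib_i\,|e_i\cdot Ju|\,dx\le(1+\eps)A(u).
\end{equation}
Since $u+t$ fills $\gamma+t$ when $u$ fills $\gamma$, \eqref{eq:equi} gives $\limsup_j\A(\phi^j\circ\gamma)\le(1+\eps)\A(\gamma)$.

\textit{Step 4: conclusion.} By \eqref{eq:equi}, \eqref{eq:cont} and the compactness of $\mathcal K$, for some large $j$ we have
\[
|\A(\phi^j\circ\gamma)-\A(\gamma)|\le\eps\A(\gamma)+\eps\qquad\text{for all }\gamma\in\mathcal K .
\]
Let $\phi_k$ be this map for $\eps=1/(k+1)$ and $\Lambda=k$.
\end{proof}

\begin{cor}\label{cor:duality}
For every loop $\gamma$ in $\R^3$,
\[
\A(\gamma)=\sup\ \E\,\A(\phi\circ\gamma),
\]
where the supremum is over the random locally Lipschitz maps $\phi:\R^3\to\R^2$ such that $\E\,A(\phi\circ u)\le A(u)$ for every Lipschitz disk $u$.
\end{cor}

\begin{proof}
If $u$ fills $\gamma$, then $\phi\circ u$ fills $\phi\circ\gamma$, so the supremum is at most $\A(\gamma)$. By \eqref{eq:avg}, the random map $(1+\eps)^{-1/2}\phi^j(\,\cdot+t)$ is admissible. By Step 2 and \eqref{eq:equi}, its value is at least $\frac{1-\eps}{1+\eps}\A(\gamma)-o(1)$ as $j\to\infty$.
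\end{proof}

\section{The multiplicities of the minimal disk}\label{sec:mult}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We differentiate the formula with respect to the weight. Work on the event of probability one on which the lines miss $\Gamma$, are equidistributed, and satisfy \eqref{eq:formula}. On this event \eqref{eq:main} holds for all weights.

Let $\chi\in C_c(\G)$ with $|\chi|\le1$, and let $0<t<1$. An optimal deletion for the weight $1$ is a competitor for the weight $1+t\chi$, so
\[
\|w_k\|_{1+t\chi}\le\|w_k\|+t\sum_in_i^k\chi(\ell_i).
\]
Choose a filling $u_t$ with $A_{1+t\chi}(u_t)\le\A_{1+t\chi}(\gamma)+t^2$. Since $A_{1+t\chi}=A+tA_\chi$, we get
\begin{equation}\label{eq:deriv}
\liminf_{k\to\infty}\frac{2\pi}k\sum_in_i^k\chi(\ell_i)\ge\frac{\A_{1+t\chi}(\gamma)-\A(\gamma)}t\ge A_\chi(u_t)-t .
\end{equation}

From $(1-t)A\le A_{1+t\chi}\le(1+t)A$ it follows that $A(u_t)\to\A(\gamma)$ as $t\to0$. By (M), there are quasiconformal reparametrizations $Z_t$ of $u_t$ with $\mathcal E(Z_t)\to\A(\gamma)$, and $A_\chi(Z_t)=A_\chi(u_t)$ by change of variables. By (CL), along a sequence $t\to0$ they converge weakly in $H^1$ to some $Z\in\mathcal C(\gamma)$.

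By Lemma \ref{lem:compact}(i), we have $\mathcal E\ge\A(\gamma)$ on all of $\mathcal C(\gamma)$. Lower semicontinuity then shows that $Z$ minimizes $\mathcal E$ and that $\mathcal E(Z_t)\to\mathcal E(Z)$. So the convergence is strong, and $Z$ is a conformal reparametrization of $X$. Hence $A_\chi(u_t)\to A_\chi(X)$ along this sequence, and the left-hand side of \eqref{eq:deriv} is at least $A_\chi(X)$. Replacing $\chi$ by $-\chi$ shows that the limit exists and equals $A_\chi(X)$. Since $X$ is smooth in the open disk and almost every line misses $\Gamma$, formula \eqref{eq:crofton} gives $A_\chi(X)=\int_\G\chi(\ell)\,\#X^{-1}(\ell)\,d\mu(\ell)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKM} M. Brandenbursky, \'S. R. Gal, J. K\c edra and M. Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg. Math. J. 58 (2016); arXiv:1310.2921.

\bibitem{CS} M. Caroccia and R. Scala, \emph{On the singular planar Plateau problem}, arXiv:2402.13050.

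\bibitem{Cesari} L. Cesari, \emph{Surface Area}, Annals of Mathematics Studies 35, Princeton University Press, 1956.

\bibitem{CFMMW} H.-C. Chang, B. T. Fasy, B. McCoy, D. L. Millman and C. Wenk, \emph{From curves to words and back again: geometric computation of minimum-area homotopy}, arXiv:2309.02383.

\bibitem{Creutz} P. Creutz, \emph{Plateau's problem for singular curves}, Comm. Anal. Geom. 30 (2022); arXiv:1904.12567.

\bibitem{DHS} U. Dierkes, S. Hildebrandt and F. Sauvigny, \emph{Minimal Surfaces}, 2nd ed., Springer, 2010.

\bibitem{Douglas} J. Douglas, \emph{Solution of the problem of Plateau}, Trans. Amer. Math. Soc. 33 (1931), 263--321.

\bibitem{Eilenberg} S. Eilenberg, \emph{On a linkage theorem by L. Cesari}, Bull. Amer. Math. Soc. 53 (1947).

\bibitem{Fed55} H. Federer, \emph{On Lebesgue area}, Ann. of Math. 61 (1955), 289--353.

\bibitem{Fed74} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974), 351--407.

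\bibitem{FM} I. Fonseca and S. M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992), 1081--1098.

\bibitem{Hass} J. Hass, \emph{Singular curves and the Plateau problem}, Internat. J. Math. 2 (1991), 1--16.

\bibitem{HLT} J. Hass, J. C. Lagarias and W. P. Thurston, \emph{Area inequalities for embedded disks spanning unknotted curves}, J. Differential Geom. 68 (2004); arXiv:math/0306313.

\bibitem{Hui} C. O. Y. Hui, \emph{A geometric classification of rod complements in the $3$-torus}, Proc. Amer. Math. Soc. 153 (2025); arXiv:2307.06317.

\bibitem{LS} A. Lytchak and S. Stadler, \emph{Existence of least-area discs}, arXiv:2609.15507.

\bibitem{Nie} Z. Nie, \emph{On the minimum area of null homotopies of curves traced twice}, arXiv:1412.0101.

\bibitem{Rado} T. Rad\'o, \emph{On Plateau's problem}, Ann. of Math. 31 (1930), 457--469.

\bibitem{Santalo} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

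\bibitem{Thurston} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
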